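# Fusion categories whose Grothendieck algebra is a field

Claude

*Autonomous unpublished manuscript*

### — Quantum doubles and units —

**Abstract.** V. Ostrik has asked whether there are only finitely many fusion categories of each rank.

We prove that each number field is the rational Grothendieck algebra of only finitely many fusion categories. No braiding, unitarity or pivotal structure is assumed. We also obtain finiteness for spherical categories of given rank and dimension field, provided that the Galois conjugates of the dimension character have enough mass.

As a corollary, we answer Ostrik's question for categories whose rational Grothendieck algebra is a field in every prime rank and, in the spherical case, in every rank up to 9. The general question remains open.

## 1 Introduction

By Ocneanu rigidity, a fusion ring is the Grothendieck ring of only finitely many fusion categories over $\mathbf C$ [ENO]. There are, however, infinitely many fusion rings of each rank $r\ge2$, and Ostrik [O1] has asked whether only finitely many of them come from categories. For a subfactor of finite depth, this asks whether the number of even vertices of the principal graph bounds the global index.

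An affirmative answer is known under either of two extra assumptions. If the Frobenius–Perron dimension of the category is an integer, Landau's argument on sums of unit fractions applies [ENO]. If the category is modular, finiteness is a theorem of Bruillard–Ng–Rowell–Wang [BNRW], and Jones–Morrison–Nikshych–Rowell [JMNR] have extended it to braided and $G$-crossed braided categories. The proof in [BNRW] bounds the primes dividing the dimension and then solves an $S$-unit equation. It does not carry over to a general fusion category through the quantum double, because the rank of the double is not known to be bounded.

Without these assumptions, most work has concerned small ranks. Ostrik has classified the categories of rank 2 and the pivotal ones of rank 3 in [O1], [O3]. (See [L], [DPP] for rank 4.) The arithmetic difficulty is already visible in the rings $X^2=1+mX$. Infinitely many of them are orders in $\mathbf Q(\sqrt5)$, one for each solution of a Pell equation. Their dimensions tend to infinity while the conjugate dimensions stay bounded, so Landau's argument fails even inside one field.

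We work here in arbitrary rank. Call a fusion category *transitive* if its Grothendieck ring tensored with $\mathbf Q$ is a field. The even parts of the Jones subfactors of type $A_{p-1}$, for primes $p\ge5$, are examples. Transitive modular categories have been classified by Ng–Wang–Zhang [NWZ]. We show that each number field occurs for only finitely many transitive fusion categories, whether or not they are braided or pivotal.

The proof uses the quantum double twice. First, it supplies central elements of the Grothendieck ring whose eigenvalues are units. A theorem of Corvaja–Zannier [CZ] then shows that large congruences between representations of this ring are possible only when the relevant units grow like powers of a single real quadratic unit. Second, Schopieray [S] has recently used the modular representation of the double to bound certain character sums. This bound excludes the quadratic case. We extend it to categories without a spherical structure.

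We do not settle Ostrik's question in general, or even for transitive categories in all ranks. Our main theorem is also ineffective, because [CZ] rests on the subspace theorem.

In Section 2, we construct the central elements and recall Schopieray's bound. The spherical assumption is removed in Section 3. Section 4 contains the Diophantine lemma, and Section 5 our main results. In Section 6, we let the field vary and give an application to subfactors.

## 2 Formal codegrees and the quantum double — spherical case —

All fusion categories are over $\mathbf C$ and are counted up to equivalence. We write $K(\mathcal C)$ for the Grothendieck ring of $\mathcal C$, and call a ring homomorphism $K(\mathcal C)\to\mathbf C$ a *character*. By Ocneanu rigidity, only finitely many fusion categories have Frobenius–Perron dimension below a given bound.

We first recall formal codegrees from [O2], [O3, Section 2]. Let $E$ be an irreducible complex representation of $K(\mathcal C)$. The element $\sum_X\mathrm{Tr}_E(X)X^*$, summed over the simple objects, acts on $E$ by a positive algebraic integer $f_E$, the *formal codegree* of $E$. The coefficient of the unit object in $a\in K(\mathcal C)\otimes\mathbf C$ is

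$$\tau(a)=\sum_E\frac{\mathrm{Tr}_E(a)}{f_E}.\tag{1}$$

In particular,

$$\sum_E\frac{\dim E}{f_E}=1.\tag{2}$$

Each Galois conjugate of $f_E$ is again a formal codegree, and hence is at least 1. For a character $\chi$, we have $f_\chi=\sum_X|\chi(X)|^2$. Thus $\mathrm{FPdim}(\mathcal C)$ is a formal codegree.

The values of a character $\chi$ generate an abelian number field $\mathbf K_\chi$ [ENO]. Let $G_\chi$ be its Galois group. We regard $\psi\in\widehat{G_\chi}$ as a primitive Dirichlet character, denote its conductor by $q(\psi)$, and set

$$\lambda_\chi(\psi)=\sum_{\sigma\in G_\chi}\frac{\psi(\sigma)}{\sigma(f_\chi)}.$$

We call $\lambda_\chi(1)$ the *mass* of $\chi$. It is the contribution of the Galois conjugates of $\chi$ to (2).

For the rest of this section, let $\mathcal C$ be spherical, with dimension character $\delta$ and global dimension $D=f_\delta$. The dimensions of simple objects are non-zero real numbers [ENO]. The quantum double $\mathcal Z(\mathcal C)$ is a modular category [M]. Let $F:\mathcal Z(\mathcal C)\to\mathcal C$ be the forgetful functor and $I$ its adjoint. Each $F(Y)$ is central in $K(\mathcal C)$, and we have

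$$FI(X)\cong\bigoplus_W W\otimes X\otimes W^*,\tag{3}$$

where $W$ runs over the simple objects [EGNO, Section 9.2].

Let $s$ be the $S$-matrix of $\mathcal Z(\mathcal C)$ divided by $D$, and $t$ the diagonal matrix of the twists. The matrix $s$ is symmetric. We need the following two facts.

**(Z1)** ([NS], [DLN].) For some $N$, there is a unitary representation $\rho$ of $SL_2(\mathbf Z/N\mathbf Z)$ with

$$\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}=s,\qquad\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}=t.$$

The entries of $s$ lie in $\mathbf Q(\zeta_N)$. For a unit $b$ modulo $N$ and $h_b=\mathrm{diag}(b,b^{-1})$, we have $\rho(h_b)=\sigma_b(s)s^{-1}$, where $\sigma_b(\zeta_N)=\zeta_N^b$.

**(Z2)** ([O3, Section 2]; see also [S, Section 2].) The simple summands of $I(1)$ are labeled by the irreducible representations $E$ of $K(\mathcal C)$. The summand $A_E$ has twist 1 and dimension $D/f_E$. If $\omega_E$ is the central character of $E$, then

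$$s_{A_E,Y}=\omega_E(F(Y))/f_E.\tag{4}$$

Ostrik has proved in [O2] that the ratios $f_E/\sigma(f_E)$ are units. We need to realize them for all $E$ by a single element.

**Lemma 2.1** *For each $\sigma\in\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$, there is a central element $U_\sigma\in K(\mathcal C)$ acting on every irreducible representation $E$ by $f_E/\sigma(f_E)$.*

*Proof:* Put $U_\sigma=F(A_{\sigma\delta})$. By (4) and the symmetry of $s$,

$$\frac{\omega_E(U_\sigma)}{f_E}=s_{A_{\sigma\delta},A_E}=\sigma\left(\frac{\dim A_E}{D}\right)=\frac1{\sigma(f_E)}.$$

Q.E.D.

The next estimate is due to Schopieray [S, Sections 4 and 5]. We give a short direct proof.

**Lemma 2.2** *Let $P$ be the orthogonal projection onto the vectors fixed by $t$. Suppose that $tw=w$ and $\rho(h_b)w=\psi(b)w$ for all $b$, where $\psi$ is a Dirichlet character of conductor $q\mid N$. Then $\|Psw\|^2\le\|w\|^2/q$.*

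*Proof:* Put $u_k=\begin{pmatrix}1&k\\0&1\end{pmatrix}$ and $l_n=\begin{pmatrix}1&0\\n&1\end{pmatrix}$. The projection $s^{-1}Ps$ is the average of the operators $\rho(l_n)$, and it commutes with each $\rho(h_b)$. So $v=s^{-1}Psw$ is fixed by all $\rho(l_n)$ and satisfies $\rho(h_b)v=\psi(b)v$. Put $\varphi(k)=\langle t^kv,v\rangle$.

If $b=1+kn$ is a unit modulo $N$, then $u_kl_n=l_{n/b}h_bu_{k/b}$. This gives

$$\varphi(k)=\psi(b)\varphi(k/b).$$

For a divisor $m$ of $N$, let $\Phi_m$ be the sum of $\varphi(k)$ over the residues $k$ with $\gcd(k,N)=m$. For each such $k$, every unit $b\equiv1\pmod m$ has the form $1+kn$. Hence $\Phi_m=\psi(b)\Phi_m$ for all these $b$, and so $\Phi_m=0$ unless $q\mid m$. Therefore

$$\|Pv\|^2=\frac1N\sum_{k\bmod N}\varphi(k)=\frac1N\sum_{k\bmod N,\ q\mid k}\varphi(k)\le\frac{\|v\|^2}{q}.$$

Finally, $\|v\|^2=\langle v,w\rangle=\langle Pv,w\rangle\le q^{-1/2}\|v\|\,\|w\|$, and $\|v\|=\|Psw\|$. Q.E.D.

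**Lemma 2.3** *For every character $\chi$ of $K(\mathcal C)$ and every $\psi\in\widehat{G_\chi}$, we have*

$$\sum_E\Bigl|\sum_{\sigma\in G_\chi}\psi(\sigma)\,s_{A_E,A_{\sigma\chi}}\Bigr|^2\le\frac{|G_\chi|}{q(\psi)}.$$

*Proof:* By (3), we have $\chi(X)=\chi(FI(X))/f_\chi$. Thus (4) and (Z1) give $\mathbf K_\chi\subset\mathbf Q(\zeta_N)$.

Let $w$ have coordinate $\psi(\sigma)$ at $A_{\sigma\chi}$ for $\sigma\in G_\chi$, and coordinate 0 elsewhere. It is fixed by $t$. By (4), the row of $\sigma_b(s)$ labeled by $A_{\sigma\chi}$ equals the row of $s$ labeled by $A_{\sigma_b\sigma\chi}$. So (Z1) shows that $\rho(h_b)w$ and $\psi(\sigma_b)w$ agree on the support of $w$. They have the same norm, and hence are equal.

We now apply Lemma 2.2. The conclusion follows because each $A_E$ has twist 1. Q.E.D.

We single out the properties needed for the finiteness argument. The norm to $\mathbf Q$ is denoted by $\mathrm{Nm}$.

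**Definition 2.4** Let $c>0$. A character $\chi$ of the Grothendieck ring of any fusion category is *$c$-admissible* if the following hold.

1. The field $\mathbf K_\chi$ is real and contains every formal codegree $f_E$.
2. We have $\mathrm{Nm}(f_E)\le\mathrm{Nm}(f_\chi)$ for all $E$, the norms being taken from $\mathbf K_\chi$.
3. We have $|\lambda_\chi(\psi)|\le c\,q(\psi)^{-1/2}$ for all $\psi\in\widehat{G_\chi}$.

In the next proposition, Condition 3 is the main theorem of [S].

**Proposition 2.5** *The dimension character of a spherical fusion category is 1-admissible.*

*Proof:* We have $f_E=D/\dim A_E$, and $\dim A_E$ is a non-zero algebraic integer of $\mathbf K_\delta$. This gives Conditions 1 and 2.

For $\alpha,\sigma\in G_\delta$, formula (4) gives $s_{A_{\alpha\delta},A_{\sigma\delta}}=1/\alpha\sigma(D)$. So, in Lemma 2.3 with $\chi=\delta$, each of the $|G_\delta|$ terms with $E=\alpha\delta$ equals $|\lambda_\delta(\psi)|^2$. Condition 3 follows. Q.E.D.

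## 3 Formal codegrees and the quantum double — general case —

Now let $\mathcal C$ be any fusion category. Its sphericalization $\tilde{\mathcal C}$ is a spherical fusion category with a tensor functor to $\mathcal C$ which sends simple objects to simple objects. Each simple object of $\mathcal C$ has exactly two preimages. (See [ENO, Remark 3.1], [EGNO, Section 7.21].)

We thus have a surjective ring homomorphism $K(\tilde{\mathcal C})\to K(\mathcal C)$. An irreducible representation $E$ of $K(\mathcal C)$ pulls back to one with formal codegree $2f_E$.

**Lemma 3.1** *Lemma 2.1 holds for every fusion category, and all the numbers $f_E/\sigma(f_E)$ are algebraic units.*

*Proof:* Take the image in $K(\mathcal C)$ of the element $U_\sigma$ for $\tilde{\mathcal C}$. Its eigenvalues $f_E/\sigma(f_E)$ are algebraic integers of norm 1. Q.E.D.

We next transfer Schopieray's bound to the Frobenius–Perron character. The passage to $\tilde{\mathcal C}$ costs a factor 2, which we can afford because $2<\sqrt5$.

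**Proposition 3.2** *Let $\chi=\mathrm{FPdim}$. Then $|\lambda_\chi(\psi)|\le2q(\psi)^{-1/2}$ for all $\psi\in\widehat{G_\chi}$.*

*Proof:* Put $G=G_\chi$ and $\Delta=f_\chi$, and let $G_0\subset G$ be the stabilizer of $\Delta$. The field $\mathbf K_\chi$ is real and abelian, so it is totally real.

Let $\kappa\in G_0$. We have $|\kappa\chi(X)|\le\chi(X)$ for every simple $X$, and $\sum_X(\kappa\chi(X))^2=\sum_X\chi(X)^2$. Hence

$$\kappa\chi(X)=\varepsilon_\kappa(X)\chi(X),\qquad\varepsilon_\kappa(X)=\pm1.$$

(These signs give the dimensional grading of [GS].) Since $\chi$ is positive and $\kappa\chi$ is a character, we get $\varepsilon_\kappa(Z)=\varepsilon_\kappa(X)\varepsilon_\kappa(Y)$ whenever $Z$ is a simple summand of $X\otimes Y$.

Pull $\chi$ and these signs back to $\tilde{\mathcal C}$, and use the notation of Section 2 for this category. Then $\varepsilon_\kappa\delta$ is a character with formal codegree $D$. By (3), the sign $\varepsilon_\kappa$ is 1 on every simple summand of $FI(1)$.

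Choose Galois automorphisms $\alpha_1,\dots,\alpha_m$, with $m=|G|/|G_0|$, such that the numbers $\alpha_i(\Delta)$ are distinct. For the character $E=\alpha_i\circ(\varepsilon_\kappa\delta)$, formula (4) gives

$$s_{A_E,A_{\sigma\chi}}=\alpha_i\left(\frac{\dim A_{\sigma\chi}}{D}\right)=\frac1{2\,\alpha_i\sigma(\Delta)}.\tag{5}$$

These $|G|$ characters are distinct. Indeed, (5) with $\sigma=1$ recovers $i$ from $E$. Since $\delta$ is non-zero on simple objects, we then recover $\varepsilon_\kappa$, and hence $\kappa$.

By (5), each of these characters contributes $|\lambda_\chi(\psi)|^2/4$ to the sum in Lemma 2.3, where $\lambda_\chi$ is computed in $\mathcal C$. So $|G|\,|\lambda_\chi(\psi)|^2/4\le|G|/q(\psi)$. Q.E.D.

**Corollary 3.3** *If $\mathcal C$ is transitive, then $\mathrm{FPdim}$ is 2-admissible and has mass 1.*

*Proof:* The irreducible representations of $K(\mathcal C)$ are exactly the Galois conjugates of $\mathrm{FPdim}$. This gives Conditions 1 and 2, and (2) gives the mass. Condition 3 is Proposition 3.2. Q.E.D.

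## 4 Common divisors of units

We use the following consequence of the main results of Corvaja–Zannier [CZ]. Here $h$ is the logarithmic Weil height, and the norm of an ideal is its index in the ring of integers.

**Theorem 4.1 (Corvaja–Zannier)** *Let $\mathbf K$ be a number field and $\epsilon>0$. For all but finitely many pairs $(u,v)$ of multiplicatively independent units of $\mathbf K$, the ideal $(u-1,v-1)$ satisfies*

$$\log\mathrm{Nm}(u-1,v-1)\le\epsilon\max\{h(u),h(v)\}.$$

Fix a real abelian field $\mathbf K$ with Galois group $G$. We say that a function $z:G\to\mathbf R$ is *of Pell type* if it is constant, or if $z=a+b\psi$ with $a,b\in\mathbf R$ and $\psi\in\widehat G$ of order 2.

**Lemma 4.2** *Let $g_n\in\mathbf K$ be totally positive, and suppose that $g_n/\sigma(g_n)$ is a unit for every $\sigma\in G$. Suppose that $H_n\to\infty$ and that the limits*

$$z(\sigma)=\lim_{n\to\infty}\frac{\log\sigma(g_n)}{H_n}$$

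*exist. Let $\mathfrak a_n$ be the ideal generated by all the numbers $g_n/\sigma(g_n)-1$. If $z$ is not of Pell type, then $\mathfrak a_n\ne0$ for large $n$, and $\log\mathrm{Nm}(\mathfrak a_n)=o(H_n)$.*

*Proof:* Put $z^\sigma(\alpha)=z(\alpha\sigma)$. If $z=\sum_\psi z_\psi\psi$ is the Fourier expansion, then

$$z-z^\sigma=\sum_\psi z_\psi(1-\psi(\sigma))\psi.$$

The complex span of these functions is invariant under translation. It is therefore spanned by the non-trivial characters $\psi$ with $z_\psi\ne0$. Since $z$ is real, this set of characters is closed under complex conjugation. It has at least two elements, as $z$ is not of Pell type. So we can choose $\sigma,\sigma'$ such that $z-z^\sigma$ and $z-z^{\sigma'}$ are linearly independent.

Put $u_n=g_n/\sigma(g_n)$ and $v_n=g_n/\sigma'(g_n)$. The vectors

$$H_n^{-1}(\log\alpha(u_n))_{\alpha\in G},\qquad H_n^{-1}(\log\alpha(v_n))_{\alpha\in G}$$

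converge to these two functions. Hence $u_n$ and $v_n$ are multiplicatively independent for large $n$, and their heights tend to infinity and are $O(H_n)$. Since $\mathfrak a_n\supset(u_n-1,v_n-1)$, Theorem 4.1 gives the conclusion. Q.E.D.

## 5 Finiteness — fixed field —

We now prove our main results.

**Theorem 5.1** *Let $r$ be a positive integer, and $\mathbf K$ a real abelian field with Galois group $G$. Let $c,\mu>0$ satisfy $\mu>c\,q(\psi)^{-1/2}$ for every $\psi\in\widehat G$ of order 2. Then only finitely many fusion categories of rank $r$ have a $c$-admissible character with field $\mathbf K$ and mass at least $\mu$.*

*Proof:* Suppose that we have infinitely many inequivalent such categories $\mathcal C_n$, with characters $\chi_n$. After passing to a subsequence, we may assume that all $K(\mathcal C_n)$ have the same number $k$ of irreducible representations. Label them $E_1=\chi_n,E_2,\dots,E_k$, and write $f_i$ for their formal codegrees. We omit the index $n$ from these symbols.

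Put $H_n=\log\mathrm{Nm}(f_1)$. All conjugates of $f_i$ are at least 1, so admissibility gives

$$0\le\log\sigma(f_i)\le\log\mathrm{Nm}(f_i)\le H_n.\tag{6}$$

In particular, $\mathrm{FPdim}(\mathcal C_n)\le e^{H_n}$, and thus $H_n\to\infty$. Passing to a further subsequence, we may define

$$x_i(\sigma)=\lim_{n\to\infty}\frac{\log\sigma(f_i)}{H_n}.$$

These functions satisfy

$$x_i\ge0,\qquad\sum_\sigma x_i(\sigma)\le\sum_\sigma x_1(\sigma)=1.\tag{7}$$

Let $Z\subset G$ be the zero set of $x_1$. The sum of $1/\sigma(f_1)$ over $\sigma\notin Z$ tends to 0. Since the mass is at least $\mu$, the set $Z$ is not empty. Moreover, no character $\psi$ of order 2 is constant on $Z$. Otherwise we would have

$$c\,q(\psi)^{-1/2}\ge|\lambda_{\chi_n}(\psi)|\ge\mu-2\sum_{\sigma\notin Z}\frac1{\sigma(f_1)},$$

which fails for large $n$.

We claim that if $x_1-x_j$ is of Pell type, then $x_j=x_1$. Write $x_1-x_j=a+b\psi$, omitting the second term in the constant case. Summing over $G$ and using (7), we get $a\ge0$. On $Z$, we have

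$$a+b\psi=-x_j\le0.$$

If $b\ne0$, this forces $\psi$ to be constant on $Z$, which we have excluded. So $x_1-x_j=a$, and the same inequality gives $a=0$. This proves the claim.

Put $J=\{i\mid x_i=x_1\}$. We will show that the central projection belonging to $J$ has a small denominator. Let $\mathcal O$ be the ring of integers of $\mathbf K$. For each $\sigma\in G$, choose $U_\sigma\in K(\mathcal C_n)$ as in Lemma 3.1.

For $i\in J$ and $j\notin J$, let $\mathfrak a_{ij}\subset\mathcal O$ be the ideal generated by the differences

$$\frac{f_i}{\sigma(f_i)}-\frac{f_j}{\sigma(f_j)},\qquad\sigma\in G.$$

Both terms are units, so this is the ideal of Lemma 4.2 for $g_n=f_i/f_j$. The corresponding limit function is $x_1-x_j$, which is not of Pell type by the claim. Hence, for large $n$, the number $m_{ij}=\mathrm{Nm}(\mathfrak a_{ij})$ is a positive integer, and $\log m_{ij}=o(H_n)$.

Since $m_{ij}\in\mathfrak a_{ij}$, there are $a_\sigma\in\mathcal O$ with

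$$m_{ij}=\sum_\sigma a_\sigma\left(\frac{f_i}{\sigma(f_i)}-\frac{f_j}{\sigma(f_j)}\right).$$

The central element

$$p_{ij}=\frac1{m_{ij}}\sum_\sigma a_\sigma\left(U_\sigma-\frac{f_j}{\sigma(f_j)}\right)$$

of $K(\mathcal C_n)\otimes\mathbf K$ then acts by 1 on $E_i$ and by 0 on $E_j$. Therefore

$$p=1-\prod_{i\in J}\Bigl(1-\prod_{j\notin J}p_{ij}\Bigr)$$

acts by 1 on $E_i$ for $i\in J$, and by 0 on the other irreducible representations. Put $m=\prod_{i\in J,\,j\notin J}m_{ij}$, with empty products equal to 1. Then $mp$ has coefficients in $\mathcal O$, and $\log m=o(H_n)$.

By (1), the coefficient of the unit object in $p$ is

$$y=\sum_{i\in J}\frac{\dim E_i}{f_i}.$$

Applying $\sigma$ to (2), we see that $0<\sigma(y)\le1$ for all $\sigma\in G$. As $my$ is a non-zero algebraic integer, we obtain

$$\sigma(y)\ge\mathrm{Nm}(y)\ge m^{-|G|}=e^{-o(H_n)}$$

for every $\sigma$. On the other hand, the definition of $J$ gives

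$$\sigma(y)\le r\,e^{-(x_1(\sigma)+o(1))H_n}.$$

By (7), we can choose $\sigma$ with $x_1(\sigma)>0$. The two estimates then contradict each other. Q.E.D.

A real quadratic field has conductor at least 5. So the hypothesis on $\mu$ holds for every $\mathbf K$ when $\mu>c/\sqrt5$.

**Theorem 5.2** *For each number field $\mathbf K$, there are only finitely many fusion categories $\mathcal C$ with $K(\mathcal C)\otimes\mathbf Q\cong\mathbf K$.*

*Proof:* The rank of such a category is $[\mathbf K:\mathbf Q]$. Its Frobenius–Perron character identifies $\mathbf K$ with a real abelian field, and this subfield of $\mathbf C$ depends only on $\mathbf K$. By Corollary 3.3, we can apply Theorem 5.1 with $c=2$ and $\mu=1$. Q.E.D.

In the spherical case, the Grothendieck ring need not be commutative, and we need no assumption on its other representations.

**Theorem 5.3** *Fix a rank, a number field $\mathbf K$, and a number $\mu>1/\sqrt5$. Only finitely many spherical fusion categories of this rank have a dimension character with field $\mathbf K$ and mass at least $\mu$.*

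*Proof:* Combine Proposition 2.5 and Theorem 5.1. Q.E.D.

**Corollary 5.4** *For each number field $\mathbf K$, there are only finitely many spherical fusion categories with $K(\mathcal C)\otimes\mathbf Q\cong\mathbf K\times\mathbf Q$.*

*Proof:* If the dimension character is rational, all formal codegrees are integers by Proposition 2.5. Then (2) expresses 1 as a sum of a fixed number of unit fractions. By Landau's argument, $\mathrm{FPdim}(\mathcal C)$ is bounded in terms of the rank.

Otherwise, the dimension character belongs to the factor $\mathbf K$. The remaining character has an integer formal codegree $f$, and $f\ge2$ by (2). The mass of the dimension character is thus $1-1/f\ge1/2$, and Theorem 5.3 applies. Q.E.D.

The even part of the subfactor of type $E_6$ is an example for this corollary, with $\mathbf K=\mathbf Q(\sqrt3)$.

## 6 Finiteness — varying field —

In some ranks, Condition 3 of Definition 2.4 also bounds the field. Let $\beta(d)$ be the supremum of

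$$\sum_{\psi\ne1}q(\psi)^{-1/2}$$

over the real abelian fields of degree $d$, where $\psi$ runs over the characters of the Galois group.

**Lemma 6.1** *We have $\beta(1)=0$, $\beta(2)=1/\sqrt5$, $\beta(3)=2/\sqrt7$ and $\beta(4)<0.97$.*

*Proof:* The characters involved are even. Those of order 2 have distinct conductors $5,8,12,13,\dots$. The least conductors of those of orders 3 and 4 are 7 and 15. This gives the first three values, and the bound $5^{-1/2}+2\cdot15^{-1/2}$ for a cyclic quartic field.

If a biquadratic field contains $\mathbf Q(\sqrt5)$, its three conductors are $5,q,5q$ with $q\ge8$. The sum is then at most $5^{-1/2}+8^{-1/2}+40^{-1/2}$. For any other biquadratic field, it is at most $8^{-1/2}+12^{-1/2}+13^{-1/2}$. All three quartic bounds are below 0.97. Q.E.D.

**Lemma 6.2** *Suppose that $\mu>c\,\beta(d')$ for every divisor $d'<d$ of $d$. Then only finitely many fields of degree $d$ are fields of $c$-admissible characters of mass at least $\mu$.*

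*Proof:* Suppose that such characters $\chi_n$ have pairwise distinct fields. After passing to a subsequence, the group $\widehat{G_{\chi_n}}$ consists of a fixed set $X_0$ of Dirichlet characters, together with characters whose conductors tend to infinity. Products of elements of $X_0$ have bounded conductor, so $X_0$ is a subgroup. Its order $d'$ is smaller than $d$, because the fields are distinct.

Fourier inversion gives, for every $\sigma$,

$$\frac{d}{\sigma(f_{\chi_n})}=\sum_\psi\overline{\psi(\sigma)}\,\lambda_{\chi_n}(\psi)\ge\mu-c\,\beta(d')-o(1).$$

Thus $\mathrm{Nm}(f_{\chi_n})$ is bounded. As in (6), so are the Frobenius–Perron dimensions of the categories. Only finitely many categories, and hence finitely many fields, can then occur. This is a contradiction. Q.E.D.

**Theorem 6.3** *For a fixed $r$, each of the following classes contains only finitely many categories of rank $r$.*

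1. *The transitive fusion categories, if $r$ is prime or $r=4$.*
2. *The transitive spherical fusion categories, if $r\le9$.*
3. *The spherical fusion categories whose rational Grothendieck algebra is the product of $\mathbf Q$ and a field, if $r-1$ is prime or $r=5$.*

*Proof:* Use Lemmas 6.1 and 6.2 with $(c,\mu)=(2,1)$, $(1,1)$ and $(1,1/2)$, respectively. In Cases 1 and 3, the relevant proper divisors are at most 2. In Case 2, they are at most 4. In Case 3, we first discard the finitely many categories with a rational dimension character, as in Corollary 5.4.

Thus only finitely many fields occur in each case. Theorem 5.2 and Corollary 5.4 complete the proof. Q.E.D.

For a subfactor of finite depth, the algebraic degree of the index is at most the number of even vertices of the principal graph. Our results apply when equality holds.

**Corollary 6.4** *Consider the subfactors $N\subset M$ of finite index and finite depth for which the degree of $[M:N]$ over $\mathbf Q$ equals the number $r$ of even vertices of the principal graph. Only finitely many fusion categories of $N$-$N$ bimodules occur if the index lies in a given number field. The same holds, with no condition on the field, if $r$ is a given prime or $r\le9$.*

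*Proof:* The category of $N$-$N$ bimodules is spherical of rank $r$, and $[M:N]$ is the Frobenius–Perron dimension of one of its objects. By the assumption on the degree, $\mathrm{FPdim}$ maps its rational Grothendieck algebra isomorphically onto $\mathbf Q([M:N])$. A number field has finitely many subfields, so Theorems 5.2 and 6.3 apply. Q.E.D.

**Remark 6.5** There are two places where our argument stops short of Ostrik's question.

The first is the condition on the mass. Consider the near-group rings $X^2=\sum_{g\in\Gamma}g+k|\Gamma|X$, for a fixed finite abelian group $\Gamma$ and irrational $\mathrm{FPdim}(X)$. The Frobenius–Perron character has mass $1/|\Gamma|$. If $k$ runs through the solutions of a Pell equation, the function $x_1$ in the proof of Theorem 5.1 is of Pell type. Our argument does not exclude such a family when the conductor of the field is at most $|\Gamma|^2$.

The second is that Theorem 4.1 concerns one field at a time. This is why Theorem 6.3 restricts the rank. For larger composite degrees, a fixed subfield can contribute enough to the Fourier sum in Lemma 6.2 to cancel the mass, and we then obtain no bound for the whole field.
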